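\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand\CC{\mathbb C}
\newcommand\Pp{\mathbb P}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\M{\mathcal M}
\newcommand\Oc{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A generic Torelli theorem for nodal curves on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the general fibre of the map sending a nodal curve on a surface of general type to the moduli point of its normalization, with the surface allowed to vary. Take any component, regular or superabundant, of a Severi variety $V_{|D|,\delta}$ of geometric genus $g\ge 10^4(K_S D+2)$. The normalization $C$ of its very general member determines a surface of general type through which every birational map of small canonical degree from $C$ to a surface of general type factors. This surface is $S$ itself if $\delta\le D(D-K_S)/4$, and also on every primitive component whose genus is at least of order $(\deg D)^{3/2}$. In these cases the abstract curve $C$ determines both the surface and the nodal curve.
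\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a minimal complex surface of general type and $|D|$ a complete linear system on it. The irreducible curves of $|D|$ whose only singularities are $\delta$ nodes form the \emph{Severi variety} $V_{|D|,\delta}$. Normalization gives a morphism
$$\pi_{|D|,\delta}:V_{|D|,\delta}\longrightarrow \M_g,\qquad g=p_a(D)-\delta .$$
The basic question about this morphism is how much it forgets.

After Sernesi's work on plane curves \cite{Se}, Flamini \cite{Fl} asked when $\pi_{|D|,\delta}$ is generically finite. He gave conditions on $D$ and $\delta$ for the \emph{regular} components, those which are generically smooth of codimension $\delta$. Severi varieties on such surfaces also have superabundant components \cite{CC}. Guerra and Pirola \cite{GP} showed that the fibres always have dimension at most one. For smooth curves, finiteness has been studied recently in \cite{Be,BP,CG}.

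On K3 surfaces one asks for more. Mukai's program \cite{Mu,ABS,Fe} recovers the surface from a smooth curve lying on it, and \cite{CFGK} studies the moduli map for nodal curves as the surface varies. We know of no result that recovers a surface of general type from the normalization of a curve with many nodes. The purpose of this paper is to prove one.

Let $C$ be a smooth projective curve of genus $g\ge2$. A \emph{realization} of $C$ is a morphism $f:C\to S'$, birational onto its image, to a minimal surface of general type. We call it \emph{small} if $\deg f^*K_{S'}\le g/1000$.

\begin{thmA}
Let $V$ be any irreducible component of $V_{|D|,\delta}$, and assume
\begin{equation}\tag{$*$}
g\ \ge\ 10^4\,(K_SD+2).
\end{equation}
Let $C$ be the normalization of a very general $X\in V$. There is a small realization $j:C\to\Sigma$, depending only on the abstract curve $C$, with the following property. For every minimal surface of general type $S'$, the assignment $\varphi\mapsto\varphi\circ j$ is a bijection
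$$\{\text{dominant rational maps }\Sigma\dashrightarrow S'\}\ \longrightarrow\ \{\text{small realizations }C\to S'\}.$$
In particular, $C$ has only finitely many small realizations up to isomorphism.
\end{thmA}

We call $(\Sigma,j)$ the \emph{envelope} of $C$. It can be larger than $S$, because the curves of $V$ may lift to a cover. We say that $V$ is \emph{primitive} if there is no fixed generically finite cover of $S$, irreducible and of degree at least two, to which the normalization of its very general member lifts.

\begin{thmB}
In the situation of Theorem A, assume one of the following:
\begin{itemize}
\item[(a)] $\delta\le D(D-K_S)/4$;
\item[(b)] $V$ is primitive and $g\ge 32\,(K_SD)\sqrt{HD}$ for some very ample divisor $H$ on $S$.
\end{itemize}
Then the envelope of $C$ is the normalization map $C\to X\subset S$. Consequently, let $X'$ be any irreducible curve on any minimal surface of general type $S'$, with $K_{S'}^2\ge K_S^2$ and $K_{S'}X'\le g/1000$. If the normalization of $X'$ is isomorphic to $C$, then $(S',X')\cong(S,X)$.
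\end{thmB}

Thus the moduli map of the \emph{universal} Severi variety, in which the surface varies too, is generically finite under $(*)$. It is birational onto its image in cases (a) and (b); see Corollary \ref{cor:univ}.

The constants do not depend on $S$. For $D=mH$ the arithmetic genus grows like $m^2$. Condition $(*)$ excludes only $O(m)$ values of $g$, and the inequality in (b) excludes only $O(m^{3/2})$. Range (a) contains the range in which Chiantini and Sernesi \cite{CS} proved regularity. Some linear bound like $(*)$ is necessary, the factor $1/4$ in (a) is sharp, and primitivity cannot be dropped from (b).

The proof starts from the fact that $C$ has nearly $g$ moduli. A function of low degree lifts $C$ to $S\times\Pp^1$, where its normal bundle has nearly $g$ sections and degree at most about $2g$. Castelnuovo's bound forces almost all these sections into one line subbundle. The curves through a few general points therefore sweep out a surface.

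Several ingredients have a history. Bounding families by normal bundles is classical; see \cite{DS}. The use of Castelnuovo's bound to control linear series follows Halphen and \cite{CL}. Counting the moduli of target surfaces is borrowed from \cite{GP}. Our treatment of the degree and rigidity of a cover is in the spirit of Nori's weak Lefschetz theorem \cite{No}.

There are six sections. Sections \ref{S:1} and \ref{S:2} contain the results we quote and the first estimates. Section \ref{S:3} constructs the surfaces just mentioned, and Section \ref{S:4} constructs the envelope. Section \ref{S:5} proves Theorems A and B. Section \ref{S:6} gives examples.

\section{Notation and preliminaries}\label{S:1}

We work over $\CC$ and write $x^+=\max(x,0)$. Throughout, $C$ is a smooth projective curve of genus $g\ge2$, and
$$u:=g/10^4 .$$

The letters $k,k',k_0,\dots$ denote countable algebraically closed subfields of $\CC$. For a complex point $y$ of a variety defined over $k$, let $\dim_k y$ be the dimension of the smallest $k$-subvariety containing $y$. Equivalently, $\dim_ky=\operatorname{trdeg}_k k(y)$. The point is \emph{generic over $k$} if it lies in no proper $k$-subvariety. ``Very general'' means generic over a field of definition of the data. We put
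$$\mu(k):=\dim_k[C],\qquad [C]\in\M_g .$$
For $k\subset k'$ we have $\mu(k)\ge\mu(k')\ge\mu(k)-\operatorname{trdeg}_kk'$.

We use the following results on a minimal surface of general type $S$.

\begin{itemize}
\item[(R1)] The system $|5K_S|$ defines a morphism which is an embedding outside the $(-2)$-curves \cite{Bo}.

\item[(R2)] The moduli space has dimension at most $11\chi(\Oc_S)+K_S^2$ at $[S]$; this is \cite[Theorem 2.5.1]{GP}, refining \cite{Ca}. By Noether's inequality this number is at most $40K_S^2$. So $S$ can be defined over a field of transcendence degree at most $40K_S^2$ over $\Qb$.

\item[(R3)] Up to isomorphism of the target, there are only finitely many dominant rational maps from $S$ to minimal surfaces of general type \cite{Ma,HM}. Such a target has finitely many automorphisms. Hence, if source and target are defined over $k$, so is the map.

\item[(R4)] An $r$-dimensional family of irreducible curves on $S$, of geometric genus $g\geq 2$, has image of dimension at least $r-1$ in $\M_g$ \cite[Proposition 2.3.2]{GP}.
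\end{itemize}

Recall also that a dominant rational map $S\dashrightarrow S'$ of degree $s$ between minimal surfaces of general type satisfies $K_S^2\ge sK_{S'}^2$. It is an isomorphism if $s=1$.

Let $\psi:C\to Y$ be a morphism to a smooth projective variety, birational onto its image $\Gamma$. We denote by $N_\psi$ the quotient of $\psi^*T_Y$ by the saturation of $T_C$. It is a vector bundle on $C$.

\begin{lemma}\label{lem:char}
Suppose that $Y$ is defined over $k$. Let $W$ be the smallest $k$-subvariety of the Chow variety containing $\gamma=[\Gamma]$.
\begin{itemize}
\item[(i)] The characteristic map $T_\gamma W\to H^0(N_\psi)$ is injective, and
$$\mu(k)\le\dim W\le h^0(N_\psi).$$
\item[(ii)] If its image lies in $H^0(A)$ for a line subbundle $A\subset N_\psi$, then $\Gamma$ lies in a $k$-subvariety of $Y$ of dimension at most two.
\end{itemize}
\end{lemma}

\begin{proof}
The point $\gamma$ is generic in $W$. After shrinking $W$, we may assume that it is smooth and that its curves have a simultaneous normalization $\mathcal C\to W$, with evaluation map $\Psi:\mathcal C\to Y$, all defined over $k$. In particular $[C]$ is defined over $k(\gamma)$, so $\mu(k)\le \dim W$.

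The characteristic map has constant rank near $\gamma$. The image curve would be constant along the integral curves of a local vector field in its kernel. So the kernel is zero, which proves (i).

In (ii), $d\Psi$ has rank at most two along the fibre over $\gamma$. This fibre lies in no proper $k$-subvariety of $\mathcal C$. Hence $\dim\Psi(\mathcal C)\le2$.
\end{proof}

\section{Basic definitions and first estimates}\label{S:2}

\begin{definition}
The \emph{degree} of a realization $f:C\to S$ is $\deg f^*K_S$. Thus a realization is small if its degree is at most $10u$. A realization $f_1:C\to S_1$ \emph{dominates} $f_2:C\to S_2$ if $f_2=\varphi\circ f_1$ for a dominant rational map $\varphi:S_1\dashrightarrow S_2$.
\end{definition}

The composition makes sense because $\varphi$ is defined outside a finite set.

A realization of low degree restricts all the linear series on $C$. Put
$$\beta(x):=\max\Big\{\frac x3,\ \frac{2x-g}3,\ x-g\Big\}=\frac{x+(x-g)^++(x-2g)^+}{3}.$$

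\begin{lemma}\label{lem:cast}
Suppose that $C$ has a realization of degree at most $a$. Let $M$ be a line bundle on $C$ of non-negative degree, and put $x=\deg M+5a$. Then
$$h^0(M)\le \frac{x^2}{2g}\qquad\text{and}\qquad h^0(M)\le\beta(x).$$
\end{lemma}

\begin{proof}
We may assume $h:=h^0(M)\ge1$. Let $L$ be the pull-back of $5K_S$ under the realization. By (R1), $|L|$ is birational, so $h^0(L)\ge3$. Therefore $h^0(M\otimes L)\ge h+2$. The system $|M\otimes L|$ maps $C$ birationally onto a non-degenerate curve of degree $e\le x$ in $\Pp^n$, with $n-1\ge h$. Castelnuovo's bound \cite[Ch.~III, \S2]{ACGH} gives
$$g\le\sum_{i\ge1}\big(e-1-i(n-1)\big)^+\le\sum_{i\ge1}(x-ih)^+ .$$
The last sum is at most $x^2/2h$, which proves the first inequality. If $h>x/3$, only the terms $i=1,2$ can be non-zero. Then $g\le x-h$ or $g\le2x-3h$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:dim}
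Let $Y$ be a smooth projective surface defined over $k$, not necessarily minimal, and let $\psi:C\to Y$ be birational onto its image. Suppose that $\mu(k)\ge g-\Delta$, where $0\le\Delta<g$. Then $\psi(C)$ lies on no curve defined over $k$, and
$$\deg\psi^*K_Y\le2\Delta .$$
If $C$ has a realization of degree at most $a$, then also
$$\deg\psi^*K_Y\le\Delta+\frac{(2\Delta+5a)^2}{2g}.$$
\end{lemma}

\begin{proof}
The first assertion holds because $\mu(k)>0$. We have $N_\psi=\omega_C\otimes M^{-1}$, where $M$ is $\psi^*K_Y$ twisted by the ramification divisor of $\psi$. Put $b=\deg M$, so that $b\ge\deg\psi^*K_Y$. Lemma \ref{lem:char} and Riemann--Roch give
$$g-\Delta\le h^0(N_\psi)=g-1-b+h^0(M).$$
If $h^0(M)=0$, then $b\le\Delta$ and both bounds hold. Otherwise $M$ is effective and special, and Clifford's theorem gives $b\le2\Delta$. Lemma \ref{lem:cast} then gives $b\le\Delta+(2\Delta+5a)^2/2g$.
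\end{proof}

The next lemma shows that, for a curve with many moduli, small realizations are in fact much smaller than the definition requires.

\begin{lemma}\label{lem:gap}
Let $f:C\to S$ be a small realization, of degree $a$. Then $K_S^2\le a^2/g$. If $\mu(\Qb)\ge g-u$, then $a\le3u$ and $40K_S^2\le u/20$.
\end{lemma}

\begin{proof}
By adjunction, $X=f(C)$ satisfies $X^2\ge2g-2-a\ge g$. The index theorem gives $K_S^2\le a^2/g$.

By (R2), $S$ can be defined over a field of transcendence degree at most $40a^2/g\le a/25$. Lemma \ref{lem:dim} gives $a\le2(u+a/25)$, so $a\le3u$. Finally $40K_S^2\le360u^2/g\le u/20$.
\end{proof}

\section{The key proposition}\label{S:3}

The graph of a function of low degree on $C$ is a curve in the threefold $S\times\Pp^1$. We show that, after giving up a few moduli, it moves inside a fixed surface.

\begin{proposition}\label{prop:key}
Let $f:C\to S$ be a realization of degree at most $3u$, with $S$ defined over $k$ and $\mu(k)\ge g-3u$. Let $h:C\to\Pp^1$ have degree at most $15u$. Then there is a field $k'\supset k$ with
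$$\mu(k')\ge\mu(k)-1.7\,u$$
such that $(f,h)(C)$ lies on a surface in $S\times\Pp^1$ defined over $k'$.
\end{proposition}

\begin{proof}
Put $\psi=(f,h)$, $\Gamma=\psi(C)$, $\gamma=[\Gamma]$ and $N=N_\psi$. The bundle $N$ has rank two. By Lemma \ref{lem:char} and the definition of $N$,
$$h^0(N)\ge g-3u,\qquad \deg N\le2g-2-\deg f^*K_S+2\deg h\le2g+30u .$$
Vanishing at a point imposes at most two conditions, so $N$ has a non-zero section with at least $h^0(N)/2-1$ zeros. Let $A\subset N$ be the line subbundle it spans, and put $Q=N/A$ and $t=h^0(Q)$.

\smallskip
\emph{Step 1: $2t\le1.7\,u$.} We may assume $t>0$, so $\deg Q\ge0$. Put
$$x=\deg A+15u,\qquad y=\deg Q+15u,\qquad z=\min(x,y).$$
Then $x+y\le2g+60u$, and Lemma \ref{lem:cast} gives
\begin{equation}\label{eq:beta}
g-3u\le h^0(A)+h^0(Q)\le\beta(x)+\beta(y).
\end{equation}
If $z\ge g$, then $x$ and $y$ lie in $[g,2g]$. The right side of \eqref{eq:beta} is then at most $(2g+120u)/3$, which is too small. Hence $z<g$. Since $\max(x,y)\le2g+60u-z$, inequality \eqref{eq:beta} gives
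$$3g-9u\le(2g+60u)+(g+60u-z)+(60u-z)^+ .$$
It follows that $z\le129u$. But $x\ge(g-3u)/2-1>129u$, so $z=y$. The first inequality of Lemma \ref{lem:cast} now gives
$$2t\le y^2/g\le129^2\cdot10^{-4}\,u<1.7\,u .$$

\smallskip
\emph{Step 2: the field $k'$.} Regard $C$ as the normalization of $\Gamma$, so that it is defined over $k(\gamma)$. Choose $(x_1,\dots,x_t)\in C^t$ generic over the algebraic closure of $k(\gamma)$, and such that no non-zero section of $Q$ vanishes at all the $x_i$. This is possible because the second condition is open and non-empty. Put $p_i=\psi(x_i)$, and let $k'$ be the algebraic closure of $k(p_1,\dots,p_t)$.

We have $\dim_k(\gamma,p_1,\dots,p_t)=\dim_k\gamma+t$ and $\operatorname{trdeg}_kk'\le3t$. Therefore
$$\dim_{k'}\gamma\ge\dim_k\gamma-2t .$$
The transcendence degree of $\gamma$ over the field generated by $[C]$ cannot increase when the ground field is enlarged. That is,
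$$\dim_{k'}\gamma-\mu(k')\le\dim_k\gamma-\mu(k).$$
Together these give $\mu(k')\ge\mu(k)-2t$.

\smallskip
\emph{Step 3: the surface.} Let $W'$ be the smallest $k'$-subvariety of the Chow variety containing $\gamma$. The $p_i$ are $k'$-points, so every curve of $W'$ passes through them. Each $p_i$ is a smooth point of $\Gamma$. Hence every section of $N$ coming from $T_\gamma W'$ vanishes at all the $x_i$.

The image of such a section in $H^0(Q)$ is therefore zero, so the section belongs to $H^0(A)$. We conclude by Lemma \ref{lem:char}(ii).
\end{proof}

\section{The main result}\label{S:4}

The existence of the envelope uses nothing about $C$ except its number of moduli.

\begin{theorem}\label{thm:main}
Let $C$ be a very general point of an irreducible subvariety of $\M_g$ of dimension at least $(1-10^{-4})g$, and suppose that $C$ has a small realization. Then there is a small realization $j:C\to\Sigma$ such that, for every minimal surface of general type $S'$, the assignment $\varphi\mapsto\varphi\circ j$ is a bijection from dominant rational maps $\Sigma\dashrightarrow S'$ to small realizations $C\to S'$. The pair $(\Sigma,j)$ is unique up to a unique isomorphism.
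\end{theorem}

\begin{proof}
The hypothesis gives $\mu(\Qb)\ge g-u$, so Lemma \ref{lem:gap} applies.

\smallskip
\emph{Step 1: any two small realizations are dominated by a third.} Let $f_i:C\to S_i$ be small, for $i=1,2$. By Lemma \ref{lem:gap} and (R2), both have degree at most $3u$, and we may assume both surfaces are defined over a field $k$ with
$$\mu(k)\ge g-1.1\,u .$$
By (R1), there are algebraically independent functions $h_1,h_2\in k(S_2)$ which are ratios of sections of $5K_{S_2}$. Since $f_2(C)$ lies on no $k$-curve, they restrict to functions on $C$, of degree at most $15u$.

Apply Proposition \ref{prop:key} to $(f_1,h_1)$. The new field has $\mu\ge g-2.8\,u$, so we can apply it again, to $(f_1,h_2)$. We obtain a field $k'$ with
$$\mu(k')\ge g-4.5\,u$$
such that both curves $(f_1,h_i)(C)$ lie on $k'$-surfaces in $S_1\times\Pp^1$.

Let $Z$ be the smallest $k'$-subvariety of $S_1\times S_2$ containing $(f_1,f_2)(C)$. By Lemma \ref{lem:dim} it dominates both factors. In $k'(Z)$, the functions $h_1$ and $h_2$ are algebraic over $k'(S_1)$. Hence all of $k'(S_2)$ is algebraic over $k'(S_1)$, and $Z$ is a surface.

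Since $Z$ dominates $S_1$, it is of general type. Let $S_3$ be its minimal model, taken over $k'$. The birational map $Z\dashrightarrow S_3$ is an isomorphism outside curves defined over $k'$. So it induces a realization $f_3:C\to S_3$, which dominates $f_1$ and $f_2$. By Lemma \ref{lem:dim}, $f_3$ has degree at most $9u$. It is therefore small.

\smallskip
\emph{Step 2: the envelope.} By Lemma \ref{lem:gap}, $K^2$ is bounded on the targets of small realizations. Choose a small realization $j:C\to\Sigma$ with $K_\Sigma^2$ maximal.

Let $f':C\to S'$ be small. Step 1 gives a small realization on a surface $\Sigma'$ which dominates both $j$ and $f'$. By maximality, $\Sigma'\dashrightarrow\Sigma$ has degree one, so it is an isomorphism. Thus $f'=\varphi\circ j$ for some dominant $\varphi$.

\smallskip
\emph{Step 3: the bijection.} Let $\varphi:\Sigma\dashrightarrow S'$ be any dominant map. Since $K_{S'}^2\le K_\Sigma^2$, we may assume that $\Sigma$ and $S'$ are defined over a field $k$ with $\mu(k)\ge g-1.1\,u$. By (R3), every dominant map between them is defined over $k$. As $j(C)$ lies on no $k$-curve, two such maps that agree on $j(C)$ are equal.

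It remains to check that $f'=\varphi\circ j$ is a small realization. Its image $X'$ is a curve. The curve $j(C)$ is a component of the preimage of $X'$, so $\dim_k[X']\ge\mu(k)$. Let $g'$ be the geometric genus of $X'$. Since $K_{S'}$ is nef, the normal bundle of the normalization of $X'$ has degree at most $2g'-2$, and so has at most $g'$ independent sections. The argument of Lemma \ref{lem:char}(i), which does not depend on the genus, gives
$$g'\ge\dim_k[X']\ge g-1.1\,u .$$
If $f'$ had degree at least two onto $X'$, Hurwitz's formula would give $g'\le(g+1)/2$, a contradiction. So $f'$ is a realization, and it is small by Lemma \ref{lem:dim}.

Uniqueness of $(\Sigma,j)$ follows from the universal property.
\end{proof}

\section{Generic Torelli for families of nodal curves}\label{S:5}

In this section $V$ is a component of $V_{|D|,\delta}$ satisfying $(*)$, and $a=K_SD$. We fix a field $k_0$ over which $S$, $|D|$ and $V$ are defined. We take $X\in V$ generic over $k_0$, with normalization $f:C\to X\subset S$.

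\begin{proof}[Proof of Theorem A]
The realization $f$ is small. Lemma \ref{lem:gap} gives $1\le K_S^2\le a^2/g$, and hence
\begin{equation}\label{eq:sizes}
a^2\ge g,\qquad a\ge10^4,\qquad K_S^2<a .
\end{equation}
In particular $K_S-D$ is not effective. Riemann--Roch and $\chi(\Oc_S)\ge1$ give $\dim|D|\ge p_a(D)-1-a$. Every component of the Severi variety has codimension at most $\delta$ in $|D|$, so $\dim V\ge g-1-a$. By (R4) and $(*)$,
\begin{equation}\label{eq:mu}
\mu(k_0)\ge g-2-a\ge g-u .
\end{equation}
Theorem \ref{thm:main} now applies. The finiteness assertion follows from (R3).
\end{proof}

Let $\Sigma\dashrightarrow S$ be the map corresponding to $f$, and let $s$ be its degree. Resolve it to a morphism $\varphi:Y\to S$ from a smooth surface. Let $R=K_Y-\varphi^*K_S$ be the ramification divisor, whose support is the locus where $\varphi$ is not \'etale. Let $\widetilde X\subset Y$ be the image of $C$. We first show that $\widetilde X$ hardly meets $R$.

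\begin{lemma}\label{lem:rho}
The curve $\widetilde X$ is not a component of $R$. The number $\rho=R\widetilde X$ satisfies
$$\rho\le\frac{250\,a^2}{g}\le\frac a{40},\qquad\text{and}\qquad \widetilde X^2\ge D^2-2\delta-\rho\ge g .$$
\end{lemma}

\begin{proof}
Put $\kappa=\deg j^*K_\Sigma$. Lemma \ref{lem:gap} gives $\kappa\le3u$ and $K_\Sigma^2\le\kappa^2/g$. By (R2), (R3) and \eqref{eq:mu}, we may take $\Sigma$, $Y$ and $\varphi$ defined over a field $k\supset k_0$ with
$$\mu(k)\ge g-\Delta,\qquad \Delta=a+2+40\kappa^2/g .$$
Then $R$ is defined over $k$, so it does not contain $\widetilde X$.

We have $40\kappa^2/g\le0.012\,\kappa$, and $\kappa\le2\Delta$ by Lemma \ref{lem:dim}. With \eqref{eq:sizes} this gives $\kappa\le2.1\,a$, and then
$$\Delta\le a+180\,a^2/g\le1.02\,a .$$
The second bound of Lemma \ref{lem:dim}, applied on $Y$, gives
$$a+\rho=K_Y\widetilde X\le\Delta+\frac{(2\Delta+5a)^2}{2g}\le a+\frac{205\,a^2}g .$$
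Finally, adjunction gives $\widetilde X^2\ge2g-2-a-\rho=D^2-2\delta-\rho$, and this is at least $g$.
\end{proof}

Case (b) needs two facts about covers.

\begin{lemma}\label{lem:neg}
Let $H$ be very ample on $S$, and put $d=HD$. If $\rho<\widetilde X^2/4d$, then the components of $R$ have negative definite intersection matrix.
\end{lemma}

\begin{proof}
Suppose not. Then some non-zero combination of these components has non-negative square. Replacing its coefficients by their absolute values gives an effective divisor $P\ne0$, supported on $R$, with $P^2\ge0$.

Let $Y\xrightarrow{\ \sigma\ }Y_0\xrightarrow{\ \nu\ }S$ be the Stein factorization of $\varphi$. The $\sigma$-exceptional curves lie in $R$ and are negative definite. So Mumford's pull-back $P'=\sigma^*\sigma_*P$ is a non-zero effective $\mathbb Q$-divisor supported on $R$, with $P'^2\ge P^2\ge0$. Put
$$\Theta=\varphi_*P',\qquad \theta=H\Theta=\varphi^*H\cdot P'>0 .$$
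Since $\sigma_*P\le\nu^*\Theta$, we have $P'\le\varphi^*\Theta$.

As $H$ is very ample, $\Theta$ has multiplicity at most $\theta$ at every point. Hence $(S,\Theta/\theta)$ is log canonical. By the behaviour of discrepancies under covers \cite[Proposition 5.20]{KM}, a curve with coefficient $r$ in $R$ has coefficient at most $(r+1)\theta$ in $\varphi^*\Theta$. Since $r\ge1$ on the support of $P'$, we obtain $P'\le2\theta R$. Therefore
$$P'\widetilde X\le2\theta\rho .$$

The classes $P'$ and $\varphi^*H$ have non-negative squares and meet $\widetilde X$ non-negatively. The orthogonal complement of $\widetilde X$ is negative definite, and the Cauchy--Schwarz inequality there gives
$$(P'\cdot\varphi^*H)\,\widetilde X^2\le2\,(P'\widetilde X)(\varphi^*H\cdot\widetilde X).$$
Thus $\theta\widetilde X^2\le4\theta\rho d$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $R$ is empty or negative definite, then $Y$ is birational over $S$ to a cover defined over $k_0$.
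\end{lemma}

\begin{proof}
Spread $\varphi$ out to a smooth projective family $\mathcal Y\to T$ with a morphism $\Phi:\mathcal Y\to S$, defined over $k_0$. Here $T$ is smooth, $Y=\mathcal Y_{t_0}$, and all fibres are irreducible of degree $s$ over $S$. The map $\mathcal Y\to S\times T$ is \'etale at the points of $Y\setminus R$.

By Grauert's criterion \cite{Gr}, $R$ contracts to finitely many normal points of a complex surface. Let $U'\Subset U\subset Y$ be the preimages of two small concentric ball neighbourhoods of these points; they are empty if $R$ is. The set $Y\setminus U'$ is compact and disjoint from $R$. For $t$ near $t_0$, the implicit function theorem therefore gives a local biholomorphism $\iota_t$ from a neighbourhood of $Y\setminus U'$ to $\mathcal Y_t$, with $\Phi\circ\iota_t=\varphi$. The $k_0$-points of $T$ are dense in the Euclidean topology, so we may take $t\in T(k_0)$.

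Let $w$ generate $\CC(\mathcal Y_t)$ over $\CC(S)$, with minimal polynomial $F$ of degree $s$. Then $w\circ\iota_t$ is a meromorphic root of $F$ near $Y\setminus U'$.

Each connected component of $U$ contracts to a normal Stein surface. On it there is a non-zero holomorphic function $b$ clearing the denominators of the coefficients of $F$. The function $b\cdot(w\circ\iota_t)$ satisfies a monic equation with holomorphic coefficients, so it is holomorphic wherever it is defined in that component. By Hartogs' theorem for normal Stein surfaces, it extends across the smaller ball.

Hence $w\circ\iota_t$ extends meromorphically to $Y$, and is a rational function. So $F$ has a root in $\CC(Y)$. Comparing degrees gives $\CC(Y)\cong\CC(\mathcal Y_t)$ over $\CC(S)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $(\varphi^*D)^2=sD^2$ and $\varphi^*D\cdot\widetilde X=D^2>0$. The index theorem gives
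$$s\,\widetilde X^2\le D^2 .$$
In case (a), Lemma \ref{lem:rho} gives $\widetilde X^2\ge D^2/2+a/2-a/40>D^2/2$. Hence $s=1$.

In case (b), put $d=HD$. Then $g^2\ge1024\,a^2d$, so
$$\rho\le\frac{250\,a^2}g<\frac g{4d}\le\frac{\widetilde X^2}{4d}.$$
By Lemmas \ref{lem:neg} and \ref{lem:rigid}, $f$ lifts to a cover of $S$ of degree $s$ defined over $k_0$. Since $X$ is generic over $k_0$, the very general member of $V$ lifts to the same cover. Primitivity gives $s=1$.

In both cases $\Sigma\dashrightarrow S$ is an isomorphism, so $f$ is the envelope.

Now let $(S',X')$ be as in the statement. The normalization of $X'$ gives a small realization of $C$. It is therefore of the form $\alpha\circ f$ for a dominant rational map $\alpha:S\dashrightarrow S'$. Since $K_{S'}^2\ge K_S^2$, the map $\alpha$ is an isomorphism, and it carries $X$ to $X'$.
\end{proof}

By a \emph{universal Severi variety} we mean the moduli space of pairs $(S,X)$, where $S$ is minimal of general type and $X$ is irreducible and $\delta$-nodal, with $K_S^2$, $\chi(\Oc_S)$, $K_SX$ and $X^2$ fixed.

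\begin{coroll}\label{cor:univ}
Let $\mathcal V$ be an irreducible component of a universal Severi variety satisfying $(*)$.
\begin{itemize}
\item[(i)] The moduli map $\mathcal V\to\M_g$ is generically finite onto its image.
\item[(ii)] Suppose that (a) or (b) holds at the very general point of $\mathcal V$. Then the map is birational onto its image. Moreover, the very general point of this image is not in the image of any other component.
\end{itemize}
\end{coroll}

\begin{proof}
If $(S,X)$ is very general in $\mathcal V$, then $X$ is very general in a component of $V_{|X|,\delta}$. Every pair in the same fibre of the moduli map gives a small realization of $C$. Theorem A shows that there are finitely many such pairs. In case (ii), Theorem B shows that there is only one.
\end{proof}

In particular, on a fixed surface in case (a) or (b), the general fibre of $\pi_{|D|,\delta}$ on $V$ lies in one orbit of the finite group $\operatorname{Aut}(S)$.

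\section{Examples and final remarks}\label{S:6}

\begin{example}
Some lower bound on $g/K_SD$ is needed. The intersection of two general quintics in $\Pp^3$ is a general member of $|5H|$ on either of them. It has genus $76$ and canonical degree $25$. It lies on a pencil of quintics that are not all isomorphic. So the universal moduli map is not generically finite, although $g>3K_SD$.
\end{example}

\begin{example}
The factor $1/4$ in (a) is sharp, and primitivity is needed in (b). Let $F_1$ and $F_2$ be curves of genera $3$ and $5$, with fixed-point-free involutions $\sigma_1$ and $\sigma_2$. Put
$$\Sigma=F_1\times F_2,\qquad S=(F_1/\sigma_1)\times F_2,\qquad S'=F_1\times(F_2/\sigma_2).$$
Both $S$ and $S'$ have $K^2=32$ and $\chi=4$. Their irregularities are $7$ and $6$, so they are not isomorphic.

For $m\gg0$, a general $C\in|mK_\Sigma|$ is transverse to its translates under both involutions. Its images $X\subset S$ and $X'\subset S'$ are therefore nodal, with
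$$\delta=32m^2=X^2/4,\qquad g=32m^2+32m+1,\qquad K_SX=K_{S'}X'=64m .$$
Condition $(*)$ and the inequality in (b) hold for large $m$. Small deformations of the immersion $C\to S$ lift to the \'etale cover $\Sigma$, and so give nodal curves on $S'$ as well. Thus the very general curve of the component through $X$ does not determine the surface.
\end{example}

\begin{example}
Special curves can behave differently from general ones. On the Fermat surface $\sum_{i=0}^3x_i^n=0$, with $n\ge5$, consider the smooth curves
$$X_\lambda:\quad\sum\lambda_ix_i^n=0,\qquad\lambda_0,\dots,\lambda_3\text{ distinct}.$$
They form a two-dimensional family in $|nH|$. The curve $X_\lambda$ is the $(\mathbb Z/n)^3$-cover of a line branched at four points with the cross-ratio of the $\lambda_i$. Its isomorphism class depends only on this cross-ratio. So $\pi_{|nH|,0}$ contracts a curve through every $X_\lambda$.

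Case (2) of the Corollary in the Introduction of \cite{Fl} asserts injectivity of the differential at every regular point in a range that includes this example. That assertion therefore needs a generality hypothesis. No result of \cite{Fl} is used above. See \cite{FG} for related ramification phenomena on K3 surfaces.
\end{example}

\begin{remark}
Theorem \ref{thm:main} makes no assumption on singularities. It applies to every family of curves of genus $g$ and canonical degree at most $g/1000$ having at least $(1-10^{-4})g$ moduli.

We have not optimized the constants, and the method says nothing when $g$ is only slightly larger than $K_SD$. We also do not decide whether the exponent $3/2$ in (b) is optimal. Below that range Theorem A still describes the fibre of the moduli map, but our argument allows the envelope to vary with the curve.
\end{remark}

\end{document}
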